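\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Short Proofs of the Mixing Bounds for\\ Glauber Dynamics on Colourings of Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg, Jerrum and Karpinski showed that Metropolis Glauber dynamics
on the proper $q$-colourings of the complete $b$-ary tree with $n$ vertices
mixes in time $n^{O(b/\log b)}$ for all $q\geq3$, and needs time
$n^{\Omega(b/(q\log b))}$ when $3\leq q\leq b/(2\ln b)$.
We give short, self-contained proofs of both results, with better explicit
constants. The upper bound comes from one entrywise inequality between
transition matrices. The lower bound comes from the rate of convergence
of the probability that the root is frozen to depth~$k$.
\end{abstract}

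\section{Introduction}

This paper gives simpler proofs of the two theorems of Goldberg, Jerrum and
Karpinski~\cite{GJK} on Glauber dynamics for colouring the complete
$b$-ary tree. Their results say that three colours suffice for polynomial
mixing when $b$ is fixed, but that the degree of the polynomial must
grow with~$b$. For $q=3$ and large fixed $b$, the mixing time is
$n^{\Theta(b/\log b)}$.

We recover both bounds, in their explicit form and over the whole range of
parameters. The upper bound comes out in the stronger form
$n^{O(1+b/(q\log b))}$, which is due to Lucier and Molloy~\cite{LM}.
The orders of magnitude are therefore known, and the contribution lies in
the proofs. Each takes about a page, and neither quotes any result on the
mixing of Markov chains.

\section{Previous work}

Hayes, Vera and Vigoda~\cite{HVV} raised the question of whether the mixing
time is polynomial for $q=3$ and constant~$b$. The upper bound
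of~\cite{GJK}, which answered it, uses canonical paths. These are generated
by two nested recursive procedures, and the congestion of each procedure is
found by a case analysis.

Lucier and Molloy~\cite{LM} determined the order of the exponent for
all $q\geq3$, and Lucier, Molloy and Peres~\cite{LMP} proved the
corresponding upper bound for all trees of bounded degree. These upper bounds
combine block dynamics with weighted canonical paths. Tetali, Vera, Vigoda
and Yang~\cite{TVVY} showed that, for heat-bath dynamics with $q=Cb/\ln b$,
the exponent tends to $\max\{1,1/C\}$ as $b\to\infty$. Their upper bound
reduces the tree to a star, which is then analysed by a coupling in several
stages. We do not aim for this degree of precision.

The shortest earlier proof of the upper bound that we know is that of
Chen~\cite[Proposition~3.7]{Chen}, again for heat-bath dynamics. It is a
brief application of his general recursion over separators. It relies on
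a factorisation of variance between a vertex and its descendants, and on
tensorisation of variance over independent subtrees.

The lower bounds in \cite{GJK} and~\cite{TVVY} estimate the conductance of a
set of colourings in which the leaves force the colour of the root. They
first show that most vertices are forced. They then bound the chance that
recolouring a given leaf releases the root, by following the path between the
two. This resembles the recursive majority argument of Berger, Kenyon, Mossel
and Peres~\cite{BKMP}. Restrepo, \v{S}tefankovi\v{c}, Vera, Vigoda and
Yang~\cite{RSVVY} developed the approach into a general method based on the
sensitivity of a reconstruction algorithm. The recursion for the probability
that the root is forced by a given level is familiar from work on
reconstruction and freezing; see Mossel and Peres~\cite{MP} and
Semerjian~\cite{Sem}.

\section{Proof techniques}

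For the upper bound, consider three steps: resample the subtrees below a
vertex~$v$, attempt to recolour~$v$, and resample the subtrees again.
Every outcome of resampling the whole tree rooted at $v$ is obtained in this
way with comparable probability. The triangle inequality turns this fact into
a bound on the spectral gap. Recursion over subtrees is also used
in~\cite{BKMP,LM,Chen}, and the comparison argument is in the style of
Diaconis and Saloff-Coste~\cite{DS}. The three steps are a randomised
version of the procedure \emph{Recolour} of~\cite{GJK}. Randomising makes the
first step the same as the last, so there is no auxiliary procedure and no
congestion to count. Nor is any factorisation or tensorisation of variance
needed.

For the lower bound we use the same kind of bottleneck as~\cite{GJK}, but
bound its boundary differently. A single move reduces the depth to which the
root is frozen by at most one. So, in a tree of height~$H$, the chain can
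leave the colourings frozen to depth~$H$ only through those frozen to depth
$H-1$ and no further. Their probability is a difference of consecutive terms
in a rapidly convergent sequence. One induction bounds these differences,
and thereby shows both that the bottleneck set is large and that its boundary
is small. The influence of individual leaves never has to be considered.

\section{The problem}

Let $b\geq2$ and $q\geq3$ be integers. Let $T$ be the complete $b$-ary tree
with root~$r$ and with leaves at distance $H$ from~$r$. It has
$n=1+b+\cdots+b^H\leq(b+1)^H$ vertices, so
\begin{equation}\label{eq:H}
b^H\leq n\leq b^{2H}.
\end{equation}
Write $T_v$ for the set consisting of $v$ and its descendants, and $h(v)$ for
the distance from $v$ to the leaves below it.

Let $\Omega$ be the set of proper colourings of $T$ with colours
$0,\ldots,q-1$, and let $\pi$ be the uniform distribution on~$\Omega$.
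A sample from $\pi$ can be generated from the top down: the root gets a
uniform colour, and every other vertex independently chooses one of the $q-1$
colours different from that of its parent.

An \emph{update at $v$} proposes one of the $q$ colours uniformly at random,
and gives it to $v$ unless a neighbour of $v$ has that colour. Let $G_v$ be
the transition matrix of this update. The Metropolis Glauber dynamics has
transition matrix
\[
P=\frac1n\sum_v G_v .
\]
All of these matrices are symmetric. The \emph{mixing time} $\tau$ is the
least integer $t\geq1$ such that
$\frac12\sum_y|P^s(x,y)-\pi(y)|\leq 1/(2e)$ for all $x\in\Omega$ and
$s\geq t$. We prove the following.

\begin{theorem}\label{thm:upper}
For all $b\geq2$ and $q\geq3$,
\[
\tau\leq 4\ln(q)\; n^{3+\frac{2}{\ln b}+\frac{b}{(q-2)\ln b}} .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
If $3\leq q\leq b/(2\ln b)$ then
\[
\tau\geq\frac13\, n^{\frac{b-2}{4(q-1)\ln b}} .
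\]
\end{theorem}

Under the same respective hypotheses, Theorems 1 and~2 of~\cite{GJK} assert
that
\[
\tau\leq 3bq^2(1+\log_2 n)\,n^{3+\frac{3b}{\ln b}}
\quad\text{and}\quad
\tau\geq\Bigl(\frac12-\frac1{2e}\Bigr)\frac29\,n^{\frac{b-2}{6(q-1)\ln b}} .
\]
The first follows from Theorem~\ref{thm:upper} because $2+b/(q-2)\leq2b$ and
$4\ln q\leq 3bq^2$. The second is immediate from Theorem~\ref{thm:lower}.

\section{The upper bound}

Put
\[
\rho=\Bigl(\frac{q-1}{q-2}\Bigr)^{b}
\qquad\text{and}\qquad
R=\tfrac32\,n^2(6\rho)^H .
\]

\begin{lemma}\label{lem:gap}
Every eigenvalue of $P$ on the space of functions with mean zero
lies in $[0,1-1/R]$.
\end{lemma}

We first deduce Theorem~\ref{thm:upper}. The vector $\mathbf{1}_x-\pi$ has
mean zero and Euclidean norm at most~$1$. As $P$ is symmetric, the lemma and
the Cauchy--Schwarz inequality give
\[
\frac12\sum_y|P^t(x,y)-\pi(y)|
\leq\frac12\sqrt{|\Omega|}\,(1-1/R)^t
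\leq\frac12\,q^{n/2}e^{-t/R}.
\]
Since $R\geq1$ and $n\ln q\geq1$, it follows that
\[
\tau\leq\Bigl\lceil R\bigl(1+\tfrac n2\ln q\bigr)\Bigr\rceil
\leq\tfrac52\,Rn\ln q\leq 4\ln(q)\,n^3(6\rho)^H .
\]
This proves the theorem, because $\ln(6\rho)\leq 2+b/(q-2)$ and,
by~\eqref{eq:H}, $H\leq\ln n/\ln b$.

\subsection*{Proof of Lemma~\ref{lem:gap}}

\subsubsection*{Resampling a subtree}

Let $B_v$ be the transition matrix that replaces $x$ by a uniformly random
proper colouring agreeing with $x$ outside~$T_v$. It is symmetric.
If $v$ is not a leaf, let $C_v$ be the product of the matrices $B_w$ over the
children $w$ of~$v$. Thus $C_v$ chooses uniformly among the
$M=(q-1)^{|T_v|-1}$ ways to recolour the vertices strictly below~$v$.
We claim that, entry by entry,
\begin{equation}\label{eq:dom}
B_v\leq
\begin{cases}
\frac32\,G_v&\text{if $v$ is a leaf,}\\[2pt]
\frac32\,\rho\,C_vG_vC_v&\text{otherwise.}
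\end{cases}
\end{equation}

Let $v$ be a vertex other than a leaf. We need only consider $x,y\in\Omega$
that agree outside~$T_v$, and for these $B_v(x,y)\leq1/((q-1)M)$.
Start from $x$ and apply $C_v$, $G_v$ and $C_v$ in turn. With probability at
least $1/\rho$, the first step leaves no child of $v$ with colour~$y(v)$.
With probability $1/q$, the second step proposes $y(v)$. The proposal is then
accepted, since the parent of~$v$, if there is one, has the same colour as
in~$y$. With probability $1/M$, the third step now produces~$y$. Hence
$(C_vG_vC_v)(x,y)\geq1/(\rho qM)$, and \eqref{eq:dom} follows from
$q/(q-1)\leq\frac32$. For a leaf, the corresponding estimates are
$B_v(x,y)\leq1/(q-1)$ and $G_v(x,y)\geq1/q$.

\subsubsection*{Bounding the eigenvalues}

Suppose $Pf=\lambda f$, where $f$ has mean $0$ and variance $1$ under~$\pi$.
For a doubly stochastic matrix $K$ on~$\Omega$, define
\[
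D(K)=\Bigl(\sum_{x,y}\pi(x)K(x,y)\bigl(f(x)-f(y)\bigr)^2\Bigr)^{1/2}.
\]
Expanding the square gives $D(P)^2=2(1-\lambda)$ and $D(B_r)^2=2$.
For two such matrices we have $D(KL)\leq D(K)+D(L)$. To see this, draw $X$
from~$\pi$, move to $Y$ using~$K$, and then move to $Z$ using~$L$. The
distribution of $Y$ is also~$\pi$, so the assertion is the triangle inequality
$\|f(X)-f(Z)\|_2\leq\|f(X)-f(Y)\|_2+\|f(Y)-f(Z)\|_2$.

By~\eqref{eq:dom}, a leaf satisfies $D(B_v)\leq\sqrt{3/2}\,D(G_v)$, and any
other vertex satisfies
\begin{align*}
D(B_v)&\leq\sqrt{3\rho/2}\,\Bigl(D(G_v)+2\sum_w D(B_w)\Bigr)\\
&\leq\sqrt{6\rho}\,\Bigl(D(G_v)+\sum_w D(B_w)\Bigr),
\end{align*}
where $w$ ranges over the children of~$v$. Induction on $h(v)$ yields
\[
D(B_v)\leq\sqrt{3/2}\;(6\rho)^{h(v)/2}\sum_{u\in T_v}D(G_u).
\]
Take $v=r$, square, and apply Cauchy--Schwarz to get
\[
2=D(B_r)^2\leq\tfrac32(6\rho)^H\,n\sum_u D(G_u)^2
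=R\,D(P)^2=2R(1-\lambda).
\]
So $\lambda\leq1-1/R$.

Finally, grouping together the colourings that agree away from $v$ splits
$G_v$ into blocks $(1-m/q)I+J/q$, where $m\leq q$ is the size of the block
and $J$ is the all-ones matrix. Each $G_v$ is therefore positive
semidefinite, and so is~$P$. Hence $\lambda\geq0$.\qed

\section{The lower bound}

Assume from now on that $3\leq q\leq b/(2\ln b)$. We may take $H\geq1$, since
Theorem~\ref{thm:lower} is trivial for $n=1$. Put
\[
\alpha=\frac{b-2}{q-1}\qquad\text{and}\qquad\theta=be^{-\alpha}.
\]
We have $b\geq2q\ln b\geq6\ln2>e$, and hence $b\geq2q\geq6$. It follows that
$\alpha\geq b/q\geq2\ln b$, so
\begin{equation}\label{eq:theta}
\theta\leq e^{-\alpha/2}\leq1/b .
\end{equation}

Let $x\in\Omega$. Call every vertex \emph{$0$-frozen} in~$x$. For $k\geq1$,
call $v$ \emph{$k$-frozen} in $x$ if each colour other than $x(v)$ appears on
a $(k-1)$-frozen child of~$v$.

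\begin{lemma}\label{lem:move}
Let $x,y\in\Omega$ differ on at most one vertex, and let $k\geq1$.
If $v$ is $k$-frozen in~$x$, then $y(v)=x(v)$ and $v$ is $(k-1)$-frozen
in~$y$.
\end{lemma}

\begin{proof}
In $x$, the children of $v$ use every colour except $x(v)$, so the colour of
$v$ alone cannot be changed. Thus $y(v)=x(v)$, which settles the case $k=1$.
For $k\geq2$, induction shows that each child that is $(k-1)$-frozen in $x$
keeps its colour and is $(k-2)$-frozen in~$y$. These children make $v$
$(k-1)$-frozen in~$y$.
\end{proof}

Taking $y=x$ shows in particular that a $k$-frozen vertex is $(k-1)$-frozen.

Now draw $x$ from $\pi$, and suppose $h(v)\geq k$. The event that $v$ is
$k$-frozen involves only $v$ and the $k$ levels below it, and is invariant
under permutations of the colours. By the top-down description of~$\pi$, its
probability given $x(v)$ is a number $p_k$ that depends on neither $v$
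nor~$x(v)$. We have $p_0=1$, and
\[
d_k=p_{k-1}-p_k
\]
is the probability that $v$ is $(k-1)$-frozen but not $k$-frozen.

\begin{lemma}\label{lem:diff}
For $1\leq k\leq H$ we have $d_k\leq\theta^k$ and $p_k\geq(b-2)/(b-1)$.
\end{lemma}

\begin{proof}
We use induction on~$k$. The bound on $p_k$ follows from those on
$d_1,\ldots,d_k$, since \eqref{eq:theta} then gives
\[
p_k=1-d_1-\cdots-d_k\geq1-\sum_{j\geq1}b^{-j}=\frac{b-2}{b-1}.
\]
The root fails to be $1$-frozen only if one of the other $q-1$ colours is
missing from its children. So $d_1\leq(q-1)e^{-b/(q-1)}\leq\theta$.

Let $1\leq k<H$, and suppose that the root is $k$-frozen but not
$(k+1)$-frozen. Then some colour $c\neq x(r)$ appears on a $(k-1)$-frozen
child~$w$, but on no $k$-frozen child. In particular, $w$ is not $k$-frozen.
Given $x(r)$, there are $(q-1)b$ choices for $(c,w)$, and the colourings of
the $b$ subtrees are independent. The union bound gives
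\[
d_{k+1}\leq(q-1)b\cdot\frac{d_k}{q-1}\Bigl(1-\frac{p_k}{q-1}\Bigr)^{b-1}
\leq b\,d_k\exp\Bigl(-\frac{(b-1)p_k}{q-1}\Bigr)\leq\theta d_k,
\]
where the last step uses $(b-1)p_k\geq b-2$.
\end{proof}

To prove Theorem~\ref{thm:lower}, consider the colourings in which the root
has colour~$0$. Let $S$ consist of those in which the root is $H$-frozen, and
let $S'$ consist of those in which it is $(H-1)$-frozen but not $H$-frozen.
Then $\pi(S)\leq1/3$. By Lemma~\ref{lem:diff} and $b\geq6$, the set $S$ is
non-empty and
\[
\frac{|S'|}{|S|}=\frac{d_H}{p_H}\leq\frac54\,\theta^H .
\]

Run the dynamics $X_0,X_1,\ldots$ with $X_0$ uniform on~$S$. As $P$ is doubly
stochastic, no colouring has probability greater than $1/|S|$ at any time.
By Lemma~\ref{lem:move}, a move out of $S$ must land in~$S'$. Therefore
\[
\Pr(X_\tau\notin S)\leq\sum_{t=1}^{\tau}\Pr(X_t\in S')
\leq\frac54\,\tau\,\theta^H .
\]
On the other hand, the definition of $\tau$ gives
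\[
\Pr(X_\tau\notin S)\geq1-\pi(S)-\frac1{2e}\geq\frac23-\frac14=\frac5{12}.
\]
Combining these, and using \eqref{eq:theta} and then~\eqref{eq:H}, we obtain
\[
\tau\geq\tfrac13\,\theta^{-H}\geq\tfrac13\,e^{\alpha H/2}
\geq\tfrac13\,n^{\alpha/(4\ln b)} .
\]
This is Theorem~\ref{thm:lower}.\qed

\end{document}
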